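\documentclass[11pt]{article}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rk}{\operatorname{rk}}

\title{Sharp Chern bounds \\ for polarized Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a very ample divisor on a Calabi--Yau threefold $X$, and put $d=\int_XH^3$, $c=\int_Xc_2(X)H$, $e=\int_Xc_3(X)$.
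We prove that $|e|\le4c$, with equality exactly when $c=0$ or $(X,H)$ is a quintic threefold.
This is the optimal form of the inequalities $e+10c\ge0$ of Sun and $e+6c\ge0$ of Kanazawa.
We also prove $e\ge-c-c^2/(jd)-(j^3-j)d/12$ for every integer $j\ge1$; the case $j=4$ is Kanazawa's mixed-intersection bound.
The lower bounds extend to all dimensions. They come from an optimal estimate for the third Chern class of a semistable bundle with a globally generated twist.
As applications, we obtain (1) the Hodge bound $h^{1,1}(X)-h^{2,1}(X)\ge-(9d+355)/4$, (2) the degree bound $d\le31$ for $X\subset\PP^6$, and (3) the sharp inequality $e+2c\ge0$ when $X$ is cut out by quadrics.
\end{abstract}

\tableofcontents

\section{Introduction}

We determine how large the Euler characteristic of a very amply polarized Calabi--Yau threefold can be, in absolute value, relative to its second Chern number.

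Varieties are defined over $\CC$ unless we say otherwise.
By a Calabi--Yau threefold we mean a smooth projective threefold $X$ such that $K_X=0$ and $H^1(X,\cO_X)=0$.
For a very ample divisor $H$ on $X$, we write $d=\int_XH^3$, $c=\int_Xc_2(X)H$ and $e=\int_Xc_3(X)=2(h^{1,1}(X)-h^{2,1}(X))$.

\vspace{1mm}

\noindent
{\bf Earlier bounds.}
Kanazawa--Wilson \cite{KW} bounded $e$ linearly in $d$, and Sun \cite{Sun} proved $e+10c\ge0$.
Our starting point is the paper \cite{Kan} of Kanazawa. He deduced from the positivity of the first jet bundle $J^1(H)$ that $0\le c\le10d$ and
\begin{align}
 e&\ge-5d-c-\frac{c^2}{4d},\label{eq:K1}\\
 e&\ge40d\Big[\Big(1-\frac{c}{10d}\Big)^{3/2}-1\Big]\ge-6c\label{eq:K2}
\end{align}
\cite[Theorems~5.2 and~5.3]{Kan}.
We strengthen both inequalities.

\vspace{1mm}

\noindent
{\bf The optimal linear bound.}
Our first result (Theorem~\ref{thm:four}) is
\begin{equation}\label{eq:intro-four}
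 |e|\le4c,
\end{equation}
where equality holds if and only if $c=0$ or $(X,H)$ is a quintic threefold.
Since $x^{3/2}<x$ for $0<x<1$, the bound $e\ge-4c$ is strictly stronger than the nonlinear bound \eqref{eq:K2} on the whole range $0<c<10d$.
Together with $0\le c\le 10d$, it implies every valid lower bound for $e$ that is a linear form in $d$ and $c$ (Remark~\ref{rem:optimal}).
In dimension $n\ge3$, the optimal coefficient in the lower bound is $2(n+3)/3$ (Theorem~\ref{thm:main}).

\vspace{1mm}

\noindent
{\bf Quadratic bounds.}
Our second result (Theorem~\ref{thm:main}) places \eqref{eq:K1} in a sequence of inequalities:
\begin{equation}\label{eq:intro-family}
 e\ge-c-\frac{c^2}{jd}-\frac{j^3-j}{12}\,d\qquad(j=1,2,3,\ldots).
\end{equation}
The $j$-th one is the strongest when $\binom j2\le c/d\le\binom{j+1}2$.
The fourth is \eqref{eq:K1}, and the first three read
\[
 e\ge-c-\frac{c^2}{d},\qquad
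 e\ge-\frac{(c+d)^2}{2d},\qquad
 e\ge-2d-c-\frac{c^2}{3d}.
\]
Together they improve \eqref{eq:K1} whenever $c<6d$. This covers all very amply polarized Calabi--Yau threefolds except the complete intersections $X_5$, $X_{2,4}$ and $X_{3,3}$.
As $c/d\to0$, they give $e\ge-(1+o(1))c$, whereas \eqref{eq:K2} gives $e\ge-(6+o(1))c$.

\vspace{1mm}

\noindent
{\bf Hodge and degree bounds.}
The bound $h^{1,1}(X)-h^{2,1}(X)\ge-100-4(d-5)$ of \cite[Theorem~5.10]{Kan} improves to (Theorem~\ref{thm:Hodge})
\[
 h^{1,1}(X)-h^{2,1}(X)\ge-100-\frac94(d-5).
\]
For $X\subset\PP^6$ we obtain $d\le31$ (Theorem~\ref{thm:P6}); the previous bounds were $41$ in \cite{KK} and $34$ in \cite{Kan}.
A recent preprint of Xu \cite{Xu} bounds the Hodge numbers by an absolute constant. For sufficiently large $d$ this supersedes any bound linear in $d$, so the interest of our Hodge bound is that it is explicit and attained.
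We do not improve the upper Hodge bound $173d/66$ or the bound $\deg X^\vee\ge78$ of \cite{Kan}.

\vspace{1mm}

\noindent
{\bf Defining equations.}
If $X$ is cut out at its general point by forms of degree $k$, then (Theorem~\ref{thm:equations})
\[
 e\ge-\frac23(k+1)c.
\]
This is an equality for $X_5$, $X_{3,3}$ and $X_{2,2,2,2}$.

\vspace{1mm}

\noindent
{\bf Frobenius pullbacks.}
As in \cite{Kan}, the geometric input is that $J^1(H)$ is both globally generated and semistable.
Theorem~\ref{thm:bundle} bounds $c_3(E)$ for every semistable bundle $E$ with $c_1(E)=0$ and $E(H)$ globally generated.
The bound is attained for every positive rational value of the normalized second Chern class (Example~\ref{ex:sharp}). Thus \eqref{eq:intro-family} is the best bound that these two properties can give.

The proof combines two known ideas.
The first is to isolate Chern characters by Frobenius pullback. It goes back to Gieseker \cite{Gie}, and was applied to $\operatorname{ch}_3$ by Sun \cite{Sun} and by Li--Liu--Perry--Zhao \cite{LLPZ}. The inequality of \cite{LLPZ} concerns tilt-semistable objects and contains a constant depending on $(X,H)$.
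The second is to compare the first difference of a cohomology function with an extremal one, as in the genus bounds of Gruson--Peskine \cite{GP} and in Hartshorne's bound for $c_3$ of rank-two reflexive sheaves on $\PP^3$ \cite{Har}.
The new step is to control this first difference by two integer ranks, one coming from the bundle and one from its syzygy bundle (Proposition~\ref{prop:profile}).

\section{The first jet bundle and the normal bundle}\label{sec:jet}

In this section, we fix the notation and record the properties of $J^1(H)$ that we need.

\subsection{Notation and conventions}

Let $H$ be an ample divisor on a smooth projective variety of dimension $n$.
The slope of a nonzero torsion-free sheaf $G$ is $\mu_H(G)=c_1(G)H^{n-1}/\rk G$.
The largest and smallest slopes of its Harder--Narasimhan factors are denoted by $\mu_H^+(G)$ and $\mu_H^-(G)$, and $G$ is semistable when they agree.
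On a curve we omit $H$.
We put $x_+=\max\{x,0\}$.

In the rest of this section, $X\subset\PP^N$ is a smooth nondegenerate variety of dimension $n\ge3$ with $K_X=0$. We denote its hyperplane divisor by $H$ and its normal bundle by $N_X$, and we put
\begin{equation}\label{eq:dce}
 d=\int_XH^n,\qquad c=\int_Xc_2(X)H^{n-2},\qquad e=\int_Xc_3(X)H^{n-3}.
\end{equation}

\subsection{Semistability and the normal slope}

The bundle $E_X:=J^1(H)\otimes\cO_X(-H)$ sits in two standard exact sequences (see \cite[Section~2.2]{Kan}):
\begin{gather}
 0\longrightarrow\Omega_X^1\longrightarrow E_X\longrightarrow\cO_X\longrightarrow0,\label{eq:jet}\\
 0\longrightarrow E_X^*\longrightarrow\cO_X(H)^{\oplus(N+1)}\longrightarrow N_X\longrightarrow0.\label{eq:normal}
\end{gather}
The second one comes from the surjection $\cO_X^{\oplus(N+1)}\to J^1(H)$ that sends a linear form to its first jet.
Since the class $H$ contains a Ricci-flat K\"ahler metric \cite{Yau}, the bundles $T_X$ and $\Omega^1_X$ are $\mu_H$-semistable of slope $0$ \cite{Kob}.
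By \eqref{eq:jet}, so is $E_X$ (cf.\ \cite[Lemma~5.4]{Kan}), and
\begin{equation}\label{eq:chernE}
 c_1(E_X)=0,\qquad c_2(E_X)=c_2(X),\qquad c_3(E_X)=-c_3(X).
\end{equation}

\begin{lemma}\label{lem:normal}
We have $\mu_H^+(N_X)\le(n+2)d$, and the inequality is strict unless $X$ is a hypersurface.
\end{lemma}

\begin{proof}
By \eqref{eq:normal}, the bundle $N_X(-H)$ is globally generated, and its first Chern class is $(n+1)H$.
Let $G\subset N_X(-H)$ be the maximal destabilizing subsheaf and $Q$ the quotient.
Then $Q$ is torsion-free and globally generated, so $c_1(Q)H^{n-1}\ge0$.
Hence $\mu_H(G)\le(n+1)d/\rk G$, which gives the inequality.

Assume that equality holds. Then $\rk G=1$ and $c_1(Q)H^{n-1}=0$.
If $X$ is not a hypersurface, then $Q\ne0$, and general sections define an injection $\cO_X^{\oplus\rk Q}\to Q$.
As the degrees agree, it is an isomorphism outside codimension $2$.
Its inverse yields a nonzero map $N_X(-H)\to\cO_X$ there, which extends to $X$.
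But by \eqref{eq:normal}, a section of $N_X^*(H)$ is a linear form whose first jet vanishes along $X$.
This contradicts nondegeneracy.
\end{proof}

\section{The third Chern class of a semistable bundle}\label{sec:bundle}

Throughout this section, $Y$ is a smooth projective variety of dimension $n\ge3$ and $H$ is an ample divisor on $Y$.
Let $E$ be a $\mu_H$-semistable vector bundle of rank $r\ge1$ such that $c_1(E)$ is numerically trivial and $E(H)$ is globally generated.
A choice of $m$ generating sections gives an exact sequence of vector bundles
\begin{equation}\label{eq:EM}
 0\longrightarrow E^*\longrightarrow\cO_Y(H)^{\oplus m}\longrightarrow M\longrightarrow0.
\end{equation}
We put
\[
 \gamma=\frac{c_2(E)H^{n-2}}{H^n},\qquad
 \beta=\frac{c_3(E)H^{n-3}}{H^n},\qquad
 \nu=\frac{\mu_H^+(M)}{H^n}.
\]
Since $c_1(M(-H))$ is numerically equivalent to $rH$, we have $M\ne0$ and $\nu>1$.

\begin{theorem}\label{thm:bundle}
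We have $\gamma\ge0$ and
\begin{align}
 \beta&\le\gamma+\frac{\gamma^2}{j}+\frac{j^3-j}{12}\qquad\text{for every integer }j\ge1,\label{eq:A}\\
 \beta&\le\frac23(1+\nu)\gamma.\label{eq:B}
\end{align}
\end{theorem}

We will express $\gamma$ as the integral of a nonnegative function whose first moment is at least $\beta/2$, and then maximize that moment.

\subsection{Graded linear series on a curve}

The following lemma holds over an algebraically closed field of any characteristic.

\begin{lemma}\label{lem:curve}
Let $C$ be a smooth projective curve, $A$ a divisor of degree $\delta$, and $W\subset H^0(C,\cO_C(A))$ a very ample linear system.
Let $G$ be a vector bundle on $C$, and let $U_i\subset H^0(C,G(iA))$, $i\in\ZZ$, be subspaces such that $W\cdot U_i\subset U_{i+1}$.
Fix integers $a\le b$, and let $\rho$ be the rank of the subsheaf of $G(aA)$ generated by $U_a$.
Then
\[
 \dim U_a\le\rho\bigl(\mu^+(G)+a\delta+1\bigr),\qquad
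 \dim U_b-\dim U_a\ge\rho\delta(b-a-\delta).
\]
\end{lemma}

\begin{proof}
The subsheaf $G'$ generated by $U_a$ contains $\cO_C^{\oplus\rho}$, with a torsion quotient of length $\deg G'$.
Thus $\dim U_a\le\rho+\deg G'$.
Since $\deg G'\le\rho(\mu^+(G)+a\delta)$, the first inequality follows.

The divisor $\Gamma$ of a general $w\in W$ consists of $\delta$ distinct points, and at each of them $U_a$ spans a $\rho$-dimensional subspace of the fibre.
Let $i\ge a+\delta$.
For each $x\in\Gamma$, some product of $i-a$ elements of $W$ vanishes on $\Gamma\setminus\{x\}$ but not at $x$.
Hence the evaluation map $U_i\to G(iA)|_\Gamma$ has rank at least $\rho\delta$.
Its kernel contains $wU_{i-1}\cong U_{i-1}$, so $\dim U_i-\dim U_{i-1}\ge\rho\delta$.
For all other $i$, this difference is nonnegative.
Summing over $a<i\le b$ gives the second inequality.
\end{proof}

\subsection{Cohomology of Frobenius pullbacks}

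We use two published results.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item The restriction theorem (\cite{Fle}, \cite[Theorem~7.1.1]{HL}). For all sufficiently large and divisible $k$, a given $\mu_H$-semistable torsion-free sheaf on $Y$ restricts to a semistable bundle on the intersection of $n-1$ general members of $|kH|$.
\item The instability bound (\cite{SB}, \cite{XSun}). Let $G$ be a semistable bundle on a smooth projective curve of genus $g\ge2$ in characteristic $p>0$, and let $F$ be the Frobenius morphism. Then
\begin{equation}\label{eq:SB}
 \mu^+(F^*G)-\mu^-(F^*G)\le(\rk G-1)(2g-2).
\end{equation}
\end{itemize}
What matters in \eqref{eq:SB} is that the right-hand side does not depend on $p$.

\begin{proposition}\label{prop:profile}
There is a bounded measurable function $\phi:(0,\infty)\to[0,\infty)$ with bounded support and the following properties.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt,topsep=3pt]
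\item $\int_0^\infty\phi(t)\,dt=\gamma$ and $2\int_0^\infty t\phi(t)\,dt\ge\beta$.
\item For all $0<s<t$, there is an integer $\sigma\ge0$ such that
\[
 \phi(s)\ge\sigma s,\qquad\phi(t)\le\phi(s)+\sigma(t-s).
\]
\item For all $1<s<t$, there is an integer $\tau\ge0$ such that
\[
 \phi(t)\le\tau(\nu-t),\qquad\phi(t)\le\phi(s)-\tau(t-s).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: restriction and reduction modulo $p$.}
Let $A=kH$ be very ample with $k$ sufficiently large and divisible, and put $\delta=A^n$.
Cutting $Y$ successively by general members of $|A|$, we obtain smooth varieties $Z\supset S\supset C$ of dimensions $3$, $2$ and $1$, where $Z=Y$ if $n=3$.
We may assume that $C$ has genus $g\ge2$.
We may also assume that the Harder--Narasimhan factors of $M$ are locally free along $C$, and that these factors and $E$ restrict to semistable bundles on $C$.
Then
\begin{equation}\label{eq:scaling}
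 \deg A|_C=\delta,\quad
 \mu^+(M|_C)=\frac{\nu\delta}{k},\quad
 \int_Sc_2(E)=\frac{\gamma\delta}{k^2},\quad
 \int_Zc_3(E)=\frac{\beta\delta}{k^3}.
\end{equation}

Spread out these data, together with \eqref{eq:EM} and the filtration of $M|_C$, over a finitely generated subring of $\CC$.
After shrinking the base, on every geometric fibre the varieties are smooth and connected, $A$ is very ample, and the above semistable bundles on $C$ remain semistable \cite[Proposition~2.3.1]{HL}.
Intersection numbers are the same on all fibres.
For each large prime $p$ of the form $p=kq+1$, choose a geometric fibre of characteristic $p$, and keep the same letters for the objects on it.
There are infinitely many such primes by Dirichlet's theorem.
Below, all constants implied by $O(\cdot)$ are independent of $p$ and of the indices $i,a,b$.

Let $F$ be the absolute Frobenius morphism, and put $\cE=F^*E$ and $\cM=F^*M$.
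Then $\operatorname{ch}_l(\cE)=p^l\operatorname{ch}_l(E)$ for all $l$.
Applying \eqref{eq:SB} to $E|_C$ and to the factors of $M|_C$, we get
\begin{equation}\label{eq:slopes}
 \mu^\pm(\cE|_C)=O(1),\qquad\mu^+(\cM|_C)\le\nu\delta q+O(1).
\end{equation}
By \eqref{eq:slopes} and by Serre vanishing over the base, there is an integer $i_0>0$, independent of $p$, such that for all $i\ge i_0$
\begin{gather}
 H^1(C,\cE(iA))=0,\qquad H^0(C,\cE(-iA))=0,\label{eq:vanC}\\
 H^1(S,\cO_S(iA-H))=H^2(S,\cO_S(iA-H))=0.\label{eq:vanS}
\end{gather}

\emph{Step 2: the two Chern numbers.}
The restriction sequences for $C\subset S\subset Z$ give
\[
 h^0(S,\cE(iA))\le\sum_{l\le i}h^0(C,\cE(lA)),\qquad
 h^0(Z,\cE(iA))\le\sum_{l\le i}h^0(S,\cE(lA)).
\]
By \eqref{eq:vanC}, the number $h^0(C,\cE(lA))$ vanishes for $l\le-i_0$ and is at most $r(i_0\delta+1-g)$ for $l\le i_0$.
Therefore
\begin{equation}\label{eq:h0}
 h^0(S,\cE(i_0A))=O(1),\qquad h^0(Z,\cE(i_0A))=O(1).
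\end{equation}
Again by \eqref{eq:vanC}, the space $H^2(S,\cE(i_0A))$ injects into $H^2(S,\cE(iA))$ for all $i\ge i_0$, so it vanishes.

Put $h_i=h^1(S,\cE(iA))$. Define $f_i=h_{i-1}-h_i$ for $i>i_0$, and $f_i=0$ for $i\le i_0$.
Let $U_i$ be the image of $H^0(S,\cE(iA))\to H^0(C,\cE(iA))$.
For $i>i_0$, the exact sequence
\[
 0\to U_i\to H^0(C,\cE(iA))\to H^1(S,\cE((i-1)A))\to H^1(S,\cE(iA))\to0
\]
shows that
\begin{equation}\label{eq:fU}
 f_i=r(i\delta+1-g)-\dim U_i\ge0.
\end{equation}
Since $h_i=0$ for $i\gg0$, Riemann--Roch on $S$, \eqref{eq:scaling} and \eqref{eq:h0} give
\begin{equation}\label{eq:sum0}
 \sum_if_i=h_{i_0}=-\chi(S,\cE(i_0A))+O(1)=\gamma\delta q^2+O(q).
\end{equation}
On the threefold $Z$ we have exact sequences
\[
 H^1(S,\cE(iA))\to H^2(Z,\cE((i-1)A))\to H^2(Z,\cE(iA)),
\]
whose last term vanishes for $i\gg0$. Hence
\[
 h^2(Z,\cE(i_0A))\le\sum_{i>i_0}h_i=\sum_{i>i_0}(i-i_0-1)f_i\le\sum_iif_i.
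\]
By Riemann--Roch, $\chi(Z,\cE(i_0A))=\frac12\beta\delta q^3+O(q^2)$.
As $\chi\le h^0+h^2$, we conclude from \eqref{eq:h0} that
\begin{equation}\label{eq:sum1}
 \sum_iif_i\ge\frac12\beta\delta q^3-O(q^2).
\end{equation}

\emph{Step 3: two growth estimates.}
Let $W$ be the image of $H^0(S,\cO_S(A))$ in $H^0(C,\cO_C(A))$.
For $i_0<a\le b$, apply Lemma~\ref{lem:curve} to the spaces $U_i$ and put $\sigma=r-\rho\in\{0,\ldots,r\}$.
By \eqref{eq:slopes} and \eqref{eq:fU}, we obtain
\begin{equation}\label{eq:growth1}
 f_a\ge\sigma\delta a-O(1),\qquad f_b\le f_a+\sigma\delta(b-a)+O(1).
\end{equation}

For the second estimate, pull back \eqref{eq:EM} by $F$, restrict to $S$ and twist by $K_S-iA$.
Since $pH=qA+H$, the result is
\[
 0\to\cE^*(K_S-iA)\to\cO_S\bigl(K_S+H-(i-q)A\bigr)^{\oplus m}\to\cM(K_S-iA)\to0.
\]
If $i\ge q+i_0$, the middle term has $H^0=H^1=0$, by \eqref{eq:vanS} and Serre duality.
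In this range, therefore,
\[
 h_i=h^1(S,\cE^*(K_S-iA))=h^0(S,\cM(K_S-iA)).
\]
Let $U'_l$ be the image of $H^0(S,\cM(K_S+lA))\to H^0(C,\cM(K_S+lA))$.
It follows that $f_i=\dim U'_{1-i}$ for $i>q+i_0$.
For $q+i_0<a\le b$, apply Lemma~\ref{lem:curve} to the spaces $U'_l$ and the indices $1-b\le1-a$.
If $\tau\in\{0,\ldots,m\}$ is the rank of the subsheaf generated by $U'_{1-b}$, then by \eqref{eq:slopes}
\begin{equation}\label{eq:growth2}
 f_b\le\tau\delta\bigl(\nu q-b+O(1)\bigr),\qquad f_b\le f_a-\tau\delta(b-a)+O(1).
\end{equation}
In particular, $f_b=0$ for $b\ge(\nu+1)q$ when $p$ is large.

\emph{Step 4: the limit $p\to\infty$.}
Put $\phi_p(t)=f_{\lfloor qt\rfloor}/(\delta q)$ for $t>0$.
For large $p$, these functions are nonnegative and vanish for $t\ge\nu+2$.
By \eqref{eq:fU},
\[
 \phi_p(t)=rt-\frac{\dim U_{\lfloor qt\rfloor}}{\delta q}+O(1/q).
\]
Thus the $\phi_p$ are uniformly bounded, and the nondecreasing functions $\dim U_{\lfloor qt\rfloor}/(\delta q)$ are uniformly bounded on $(0,\nu+2]$.
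By Helly's selection theorem, a subsequence of $(\phi_p)$ converges at every point to a function $\phi$.
Property (i) follows from \eqref{eq:sum0}, \eqref{eq:sum1} and dominated convergence.

Given $s<t$, take $a=\lfloor qs\rfloor$ and $b=\lfloor qt\rfloor$.
Pass to a further subsequence on which $\sigma$ is constant, and on which $\tau$ is constant if $s>1$.
Dividing \eqref{eq:growth1} and \eqref{eq:growth2} by $\delta q$ and letting $p\to\infty$, we obtain (ii) and (iii).
\end{proof}

\subsection{Comparison with extremal functions}

\begin{lemma}\label{lem:crossing}
Let $\phi$ and $\psi$ be bounded measurable functions on $(0,\infty)$ with bounded support and $\int\phi=\int\psi$.
Suppose that
\begin{equation}\label{eq:crossing}
 \phi(s)<\psi(s)\quad\Longrightarrow\quad\phi(t)\le\psi(t)\ \text{ for all }t>s.
\end{equation}
Then $\int t\phi(t)\,dt\le\int t\psi(t)\,dt$.
\end{lemma}

\begin{proof}
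If $\phi\ge\psi$ everywhere, the two functions agree almost everywhere.
Otherwise, let $t_0=\inf\{s:\phi(s)<\psi(s)\}$.
Then $(t-t_0)(\psi(t)-\phi(t))\ge0$ for all $t$, and we integrate this inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
Let $\phi$ be as in Proposition~\ref{prop:profile}.
By (i), we have $\gamma\ge0$, and $\beta\le0$ if $\gamma=0$.
So we may assume $\gamma>0$.

We first prove \eqref{eq:A}.
Denote its right-hand side by $B_j$.
The difference
\[
 B_{j+1}-B_j=\frac{j(j+1)}4-\frac{\gamma^2}{j(j+1)}
\]
has the sign of $\binom{j+1}2-\gamma$.
Hence it suffices to treat the integer $j\ge1$ for which $\gamma=\binom j2+ju$ with $0<u\le1$.
Define a continuous function $\psi$ by
\[
 \psi(t)=
 \begin{cases}
 jt,&0<t\le u,\\
 (j-1)t+u,&u\le t\le1,\\
 (j+u-t)_+,&t\ge1.
 \end{cases}
\]
Direct integration gives
\begin{equation}\label{eq:moments}
 \int\psi=\frac{(j+u)^2-u^2-j}{2}=\gamma,\qquad
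 2\int t\psi=\frac{(j+u)^3-u^3-j}{3}=B_j.
\end{equation}
By (i) and Lemma~\ref{lem:crossing}, it remains to check \eqref{eq:crossing}.
Suppose that $\phi(s)<\psi(s)$.

Assume first that $s>1$, so that $\psi(s)=j+u-s$.
If $t>s$ and $\phi(t)>0$, then the integer $\tau$ in (iii) is nonzero, and hence
\[
 \phi(t)\le\phi(s)-(t-s)<j+u-t\le\psi(t).
\]
If $\phi(t)=0$, there is nothing to prove.

Assume next that $s\le1$.
Then $\phi(s)<js$, so for every $t>s$ the integer $\sigma$ in (ii) is at most $j-1$.
Thus
\[
 \phi(t)\le\phi(s)+(j-1)(t-s)\qquad(t\ge s).
\]
The slopes of $\psi$ on $(0,1]$ are at least $j-1$.
So the right-hand side is strictly less than $\psi(t)$ on $[s,1]$, and by continuity on $[s,1+\varepsilon]$ for some $\varepsilon>0$.
The first case, applied at the point $1+\varepsilon$, covers the remaining values of $t$.
This proves \eqref{eq:A}.

To prove \eqref{eq:B}, we take instead
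\[
 \psi(t)=\frac{2\gamma}{\nu}\min\Big\{t,\ \frac{(\nu-t)_+}{\nu-1}\Big\}.
\]
The region under its graph is a triangle of area $\gamma$ with vertices over $t=0,1,\nu$, so $\int t\psi=(1+\nu)\gamma/3$.
By (ii), the function $\phi(t)/t$ is nonincreasing on $(0,\infty)$.
By (iii), the function $\phi(t)/(\nu-t)$ is nonincreasing on $(1,\nu)$, and $\phi(t)=0$ for $t\ge\nu$.
The last two facts give \eqref{eq:crossing} for $s>1$.
If $s\le1$ and $\phi(s)<\psi(s)$, then $\phi(t)\le\phi(s)t/s<\psi(t)$ on $[s,1+\varepsilon]$ for some $\varepsilon>0$, which reduces us to the case $s>1$.
Now \eqref{eq:B} follows from (i) and Lemma~\ref{lem:crossing}.
\end{proof}

\begin{example}\label{ex:sharp}
The bound \eqref{eq:A} is attained for every rational $\gamma>0$.
Write $\gamma=\binom j2+ju$ with $0<u\le1$, and choose $r\ge\max\{3,j\}$.
Let $Y=\PP^r$ with coordinates $z_0,\ldots,z_r$, and let $H$ have degree $\lambda>0$, where $\lambda u\in\ZZ$.
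Let $(a_0,\ldots,a_r)$ consist of $j$ entries $1$, one entry $u$ and $r-j$ entries $0$, and put $a=\sum a_i=j+u$.
The monomials $z_i^{\lambda(a-a_i)}$ define a vector bundle $E$ by
\[
 0\longrightarrow\cO_Y(-aH)\longrightarrow P:=\bigoplus_{i=0}^r\cO_Y(-a_iH)\longrightarrow E\longrightarrow0.
\]
Clearly $c_1(E)=0$ and $E(H)$ is globally generated.

A subsheaf of $E^*$ of rank $\rho\ge1$ and degree $l$ gives a nonzero section of $\bigwedge^\rho E^*\otimes\cO_{\PP^r}(-l)$.
The monomials form a regular sequence, so by exactness of their Koszul complex this section lifts to $\bigwedge^{\rho+1}P^*\otimes\cO_Y(-aH)\otimes\cO_{\PP^r}(-l)$.
Every summand of $\bigwedge^{\rho+1}P^*\otimes\cO_Y(-aH)$ has nonpositive degree, so $l\le0$.
Hence $E$ is semistable.

Its normalized Chern numbers are $\frac12(a^2-\sum a_i^2)$ and $\frac13(a^3-\sum a_i^3)$, which equal $\gamma$ and $B_j$ by \eqref{eq:moments}.
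Restriction to a general complete intersection of high degree gives examples on threefolds.
For $\gamma\le10$ we may take $r=4$, which is the rank of the first jet bundle of a threefold.
\end{example}

\section{Sharp Chern, Hodge, and degree bounds}\label{sec:bounds}

We now apply Theorem~\ref{thm:bundle} to the first jet bundle and to the tangent bundle.
The vanishing of $H^1(X,\cO_X)$ is needed only from Subsection~\ref{subsec:Hodge} on.

\subsection{Chern bounds}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n\ge3$ with $K_X=0$, let $H$ be very ample, and define $d,c,e$ by \eqref{eq:dce}.
Then $c\ge0$ and
\begin{align}
 e&\ge-c-\frac{c^2}{jd}-\frac{j^3-j}{12}\,d\qquad\text{for every integer }j\ge1,\label{eq:family}\\
 e&\ge-\frac23(n+3)\,c.\label{eq:linear}
\end{align}
If $c>0$, then equality holds in \eqref{eq:linear} if and only if $|H|$ embeds $X$ as a hypersurface of degree $n+2$ in $\PP^{n+1}$.
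\end{theorem}

\begin{proof}
Embed $X$ by $|H|$.
By Section~\ref{sec:jet}, Theorem~\ref{thm:bundle} applies with $E=E_X$ and $M=N_X$.
By \eqref{eq:chernE}, we have $\gamma=c/d$ and $\beta=-e/d$.
Thus \eqref{eq:A} is \eqref{eq:family}, and \eqref{eq:B} reads
\begin{equation}\label{eq:normal-bound}
 e\ge-\frac23\Big(1+\frac{\mu_H^+(N_X)}{d}\Big)c.
\end{equation}
Lemma~\ref{lem:normal} now gives \eqref{eq:linear}, with strict inequality if $c>0$ and $X$ is not a hypersurface.

Conversely, let $X\subset\PP^{lk-1}$ be a smooth complete intersection of $l$ hypersurfaces of degree $k$.
From $\operatorname{ch}(T_X)=lk\exp(H)-1-l\exp(kH)$ we get
\begin{equation}\label{eq:ci}
 c=\frac{lk(k-1)}2\,d,\qquad e=-\frac{lk(k^2-1)}3\,d=-\frac23(k+1)c.
\end{equation}
The case $l=1$, $k=n+2$ gives equality in \eqref{eq:linear}.
\end{proof}

In dimension three, the isomorphism $T_X\cong\Omega_X^2$ yields an upper bound as well.

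\begin{theorem}\label{thm:four}
Let $H$ be a very ample divisor on a smooth projective threefold $X$ with $K_X=0$.
Then
\begin{equation}\label{eq:upper}
 e\le3c+\frac{c^2}{3d}
\end{equation}
and $|e|\le4c$.
The equality $|e|=4c$ holds if and only if $c=0$ or $|H|$ embeds $X$ as a quintic in $\PP^4$.
\end{theorem}

\begin{proof}
By \eqref{eq:jet}, the globally generated bundle $\bigwedge^3J^1(H)$ surjects onto $\Omega_X^2(3H)\cong T_X(3H)$.
So Theorem~\ref{thm:bundle} applies to $E=T_X$ with the polarization $3H$.
Here $\gamma=c/(9d)$ and $\beta=e/(27d)$, and \eqref{eq:A} with $j=1$ is \eqref{eq:upper}.

If $c=0$, then $e=0$ by \eqref{eq:linear} and \eqref{eq:upper}.
If $0<c<3d$, then $e<4c$ by \eqref{eq:upper}.
If $c\ge3d$, then $e<4c$ by the classical inequality $e\le20d-6c$, which expresses the nonnegativity of a Segre class of $J^1(H)$ (see \cite[Proposition~5.1]{Kan}).
The bound $e\ge-4c$ and its equality case are given by Theorem~\ref{thm:main}.
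\end{proof}

The condition $c=0$ means that $X$ is an \'etale quotient of an abelian threefold; see \cite[Theorem~5.3]{Kan}.

\begin{remark}\label{rem:optimal}
Suppose that an inequality $e\ge xd+yc$ holds for all very amply polarized Calabi--Yau threefolds.
Replacing $H$ by its large multiples shows that $x\le0$, and the quintic shows that $x+10y\le-40$.
Hence $xd+yc\le-4c$ on the whole range $0\le c\le10d$, so the inequality follows from $e\ge-4c$.
\end{remark}

\begin{remark}
The constant $4$ is optimal for $|e|$ and for $-e$, but we do not know the best constant in the one-sided bound $e\le\kappa c$.
Similarly, the bundles of Example~\ref{ex:sharp} need not be jet bundles, and we do not claim that \eqref{eq:family} with $j\le3$ is attained by a Calabi--Yau threefold with $c>0$.
\end{remark}

\subsection{Hodge bounds}\label{subsec:Hodge}

Let $X$ be a Calabi--Yau threefold embedded by $|H|$ in $\PP^N$.
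The Castelnuovo inequality for a hyperplane section gives
\begin{equation}\label{eq:Cast}
 c\le2d+40,\qquad d\ge3N-7
\end{equation}
(\cite[Proposition~2.1]{KW}, \cite[Lemma~5.14]{Kan}).
If $N\le5$, then $X$ is one of the complete intersections $X_5$, $X_{2,4}$, $X_{3,3}$ (see \cite[Section~3.1]{Kan}).
In all other cases \eqref{eq:Cast} gives $d\ge11$ and $c<6d$, so \eqref{eq:family} with $j=3$ is strictly stronger than \eqref{eq:K1}.

\begin{theorem}\label{thm:Hodge}
Every very amply polarized Calabi--Yau threefold $(X,H)$ satisfies
\[
 |h^{1,1}(X)-h^{2,1}(X)|\le2c,\qquad
 h^{1,1}(X)-h^{2,1}(X)\ge-\frac{9d+355}{4}.
\]
Equality holds in the second inequality exactly for the quintic threefold.
\end{theorem}

\begin{proof}
The first inequality is Theorem~\ref{thm:four}.
For the second, we substitute $c\le2d+40$ into \eqref{eq:family}, whose right-hand side is decreasing in $c\ge0$.
If $d\ge14$, the case $j=2$ gives
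\[
 \frac e2\ge-\frac{(3d+40)^2}{4d}=-\frac94d-60-\frac{400}{d}>-\frac{9d+355}4.
\]
Otherwise $5\le d\le13$ by \eqref{eq:Cast}, and the case $j=4$ gives
\[
 \frac e2\ge-4d-40-\frac{200}d=-\frac{9d+355}{4}+\frac{(d-5)(160-7d)}{4d}.
\]
The last term is positive unless $d=5$.
In that case $N=4$, and $X$ is a quintic with $e/2=-100$.
\end{proof}

\subsection{Degree bounds in \texorpdfstring{$\PP^6$}{P6} and the gap after the quintic}

A nondegenerate Calabi--Yau threefold $X\subset\PP^6$ satisfies
\begin{equation}\label{eq:P6}
 c=84-2d,\qquad e=49d-588-d^2,\qquad d\ge12,
\end{equation}
by results of Tonoli \cite{Ton} and Kapustka--Kapustka \cite{KK}; see \cite[Theorem~3.1]{Kan}.

\begin{theorem}\label{thm:P6}
A nondegenerate Calabi--Yau threefold in $\PP^6$ has degree $d\le31$.
\end{theorem}

\begin{proof}
Suppose that $d\ge32$.
By \eqref{eq:P6}, we have $0\le c\le20$ and $e+c=-d^2+47d-504\le-24$.
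On the other hand, \eqref{eq:family} with $j=1$ gives $e+c\ge-c^2/d\ge-25/2$, a contradiction.
\end{proof}

We can also determine the second largest value of $-e/c$.

\begin{corollary}\label{cor:gap}
Let $(X,H)$ be a very amply polarized Calabi--Yau threefold with $c>0$ which is not a quintic.
Then $e\ge-\frac{22}{7}c$, with equality exactly for $X_{2,4}\subset\PP^5$.
\end{corollary}

\begin{proof}
We have $(c,e)=(56,-176)$ for $X_{2,4}$ and $(c,e)=(54,-144)$ for $X_{3,3}$.
So we may assume $N\ge6$.
Then $\gamma=c/d\le5$, by \eqref{eq:P6} if $N=6$ and by \eqref{eq:Cast} if $N\ge7$.
For $\gamma\le2$, the case $j=1$ of \eqref{eq:family} gives $-e/c\le3$.
For $2\le\gamma\le5$, the case $j=3$ gives $-e/c\le1+\gamma/3+2/\gamma\le46/15<22/7$.
\end{proof}

\section{Equations of low degree}\label{sec:equations}

Inequality \eqref{eq:normal-bound} becomes stronger when the normal bundle is less positive, which happens when $X$ has enough equations of low degree.
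We say that $X\subset\PP^N$ is generically cut out in degree $k$ if the forms of degree $k$ vanishing on $X$ generate its ideal sheaf at a general point of $X$.

\begin{theorem}\label{thm:equations}
Let $X\subset\PP^N$ be a smooth nondegenerate variety of dimension $n\ge3$ with $K_X=0$ which is generically cut out in degree $k$.
Then
\[
 e\ge-\frac23(k+1)c.
\]
Equality holds if $X$ is a complete intersection of hypersurfaces of degree $k$.
\end{theorem}

\begin{proof}
The differentials of the equations generate $N_X^*(kH)$ at a general point.
Dually, $N_X$ is a subsheaf of a direct sum of copies of $\cO_X(kH)$, so $\mu_H^+(N_X)\le kd$.
The inequality follows from \eqref{eq:normal-bound}, whose proof does not require the linear system to be complete.
The last assertion is \eqref{eq:ci}.
\end{proof}

\begin{corollary}\label{cor:quadrics}
Let $X$ be a Calabi--Yau threefold embedded by $|H|$, and assume that its homogeneous ideal is generated by quadrics.
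Then
\[
 e+2c\ge0,\qquad h^{1,1}(X)-h^{2,1}(X)\ge-d-48.
\]
Both bounds are attained by $X_{2,2,2,2}\subset\PP^7$.
\end{corollary}

\begin{proof}
The first bound is the case $k=2$ of Theorem~\ref{thm:equations}.
Under the same hypothesis we have $c\le d+48$ (\cite[Proposition~2.2]{KW}, \cite[Proposition~6.1]{Kan}), which gives the second.
For $X_{2,2,2,2}$, we have $(d,c,e)=(16,64,-128)$.
\end{proof}

\begin{example}
For the five Calabi--Yau complete intersection threefolds, \eqref{eq:K1} is at least as strong as \eqref{eq:K2}.
The table compares it with Theorem~\ref{thm:equations}, where $k$ is the largest degree of a defining equation.
\[
\begin{array}{c|c|c|c|c|c}
 X&d&c&e&\text{Theorem~\ref{thm:equations}}&\text{bound \eqref{eq:K1}}\\ \hline
 X_5&5&50&-200&-200&-200\\
 X_{2,4}&8&56&-176&-560/3&-194\\
 X_{3,3}&9&54&-144&-144&-180\\
 X_{2,2,3}&12&60&-144&-160&-195\\
 X_{2,2,2,2}&16&64&-128&-128&-208
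\end{array}
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{Fle} H.~Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. 59 (1984), 635--650.

\bibitem{Gie} D.~Gieseker, \emph{On a theorem of Bogomolov on Chern classes of stable bundles}, Amer. J. Math. 101 (1979), 77--85.

\bibitem{GP} L.~Gruson and C.~Peskine, \emph{Genre des courbes de l'espace projectif}, Lecture Notes in Math. 687, Springer, 1978, 31--59.

\bibitem{Har} R.~Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. 254 (1980), 121--176.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{Kan} A.~Kanazawa, \emph{Chern bounds and tangent geometry of polarized Calabi--Yau threefolds}, arXiv:2609.17513.

\bibitem{KW} A.~Kanazawa and P.~M.~H.~Wilson, \emph{Trilinear forms and Chern classes of Calabi--Yau threefolds}, Osaka J. Math. 51 (2014), 203--213.

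\bibitem{KK} G.~Kapustka and M.~Kapustka, \emph{Calabi--Yau threefolds in $\PP^6$}, Ann. Mat. Pura Appl. 195 (2016), 529--556.

\bibitem{Kob} S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton Univ. Press, 1987.

\bibitem{LLPZ} C.~Li, Z.~Liu, A.~Perry and X.~Zhao, \emph{Generalized Bogomolov--Gieseker inequalities via Frobenius}, arXiv:2610.18595.

\bibitem{SB} N.~I.~Shepherd-Barron, \emph{Semi-stability and reduction mod $p$}, Topology 37 (1998), 659--664.

\bibitem{Sun} H.~M.~Sun, \emph{Bogomolov type inequalities and Frobenius semipositivity}, arXiv:2504.16829.

\bibitem{XSun} X.~Sun, \emph{Remarks on semistability of $G$-bundles in positive characteristic}, Compositio Math. 119 (1999), 41--52.

\bibitem{Ton} F.~Tonoli, \emph{Construction of Calabi--Yau $3$-folds in $\PP^6$}, J. Algebraic Geom. 13 (2004), 209--232.

\bibitem{Xu} K.~Xu, \emph{Picard ranks and Hodge numbers of Calabi--Yau varieties}, arXiv:2611.30618.

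\bibitem{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
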